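\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
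\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pc}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coh}[1]{|\!|\!|#1|\!|\!|}

\title[Reconstruction with arbitrary error bounds]{Hairer's Reconstruction Theorem\\ with arbitrary error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hairer's Reconstruction Theorem, in the form given by Caravenna and Zambotti, glues local distributions into a global one with an error $\lambda^\gamma$ at scale $\lambda$, and with a logarithmic loss when $\gamma=0$. We let the error be prescribed by an \emph{arbitrary} function of position and scale. We give a necessary and sufficient condition for a reconstruction to exist, and we build a \emph{linear} reconstruction map whose error is within a universal factor of the smallest possible one. For general error bounds on $\R^d$ this map needs smoother test functions: any number of extra derivatives above $d$ is enough, and no number below $d$ is. As applications, we determine when the logarithm at $\gamma=0$ can be removed, and we obtain a linear extension operator for negative H\"older spaces on every open set.
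\end{abstract}

\maketitle

\section{Introduction}

Suppose that every ball $B\subset\R^d$ comes with a distribution $F_B$ and a tolerance $\omega(B)$. When is there a single distribution $f$ that agrees with each $F_B$ up to $\omega(B)$, and can $f$ be chosen to depend linearly on the data?

Hairer's Reconstruction Theorem \cite{Hai14} treats tolerances that are a power of the radius. Caravenna and Zambotti \cite{CZ20} formulated it as follows. A measurable family of distributions $(F_x)_{x\in\R^d}$ is \emph{$(\alpha,\gamma)$-coherent}, where $\alpha\le\min\{0,\gamma\}$, if for one test function $\varphi$ with $\int\varphi\ne0$ we have, locally uniformly,
\begin{equation}\label{eq:CZcoh}
|(F_z-F_y)(\varphi_y^\eps)|\lesssim\eps^\alpha(|z-y|+\eps)^{\gamma-\alpha}.
\end{equation}
Then \cite[Theorem 5.1]{CZ20} provides a distribution $f$ such that
\begin{equation}\label{eq:CZ}
|(f-F_x)(\psi_x^\lambda)|\lesssim
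\begin{cases}\lambda^\gamma&\text{if }\gamma\ne0,\\ 1+|\log\lambda|&\text{if }\gamma=0,\end{cases}
\end{equation}
for $\psi$ in the unit ball of $C^r$, with $r$ large enough. For $\gamma\ne0$ coherence is also necessary. For $\gamma=0$ there is a gap: \eqref{eq:CZcoh} is necessary for a bounded error, but it does not imply one \cite[Example 5.5]{CZ20}.

We answer the opening question for \emph{every} function $\omega$ with values in $[0,\infty]$. The exact condition for existence is a many-point version of \eqref{eq:CZcoh}, and this part is a short duality argument. Our main result is that \emph{one linear map reconstructs every germ that can be reconstructed at all, with an error which is optimal up to a constant independent of $\omega$}. If $\omega$ grows more slowly than $\lambda^{-r}$ at small scales, the map works with the same $C^r$ test functions as the hypothesis, and the constant depends on $\omega$ only through this growth bound. In general it works with $C^s$ test functions for every $s>r+d$, and we show that $s<r+d$ is impossible. We leave the value $s=r+d$ open.

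\subsection*{A look at the literature}

The closest earlier result is due to Zorin-Kranich \cite{ZK}. He removed the homogeneity exponent from \cite{CZ20} and bounded the error on each ball by a series of local coherence quantities; see also \cite{BCZ}. Broux and Lee \cite{BL} proved a Besov version. Weights that are singular along hyperplanes appear in \cite{Hai14,GH}, manifolds in \cite{RS,CDRS}, and the one-dimensional critical case in \cite{BZ}. These works give sufficient conditions. To our knowledge, the only converse available so far is the one for pure powers in \cite{CZ20}.

Our question is an analogue for distributions of the Whitney problems solved by Fefferman \cite{Fef05,Fef07} and by Fefferman, Israel and Luli \cite{FIL}. We borrow from them a central device: bases labelled by sets of multi-indices, with an induction along the lexicographic order of the labels. We combine it with a stopping time argument on a weighted tree. Weighted trees are used for Sobolev extension in \cite{FK,Planar}. Our passage from $\R^d$ to a tree is similar in spirit to the averaging over random partitions of Lee and Naor \cite{LN}.

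\subsection*{Outline of the paper}

Sections \ref{sec:not} and \ref{sec:germs} contain the definitions, and Section \ref{sec:main} the main results. Their proofs occupy Sections \ref{sec:dual} to \ref{sec:sharp}. In Section \ref{sec:scale} we make the existence criterion explicit when $\omega$ depends only on the radius, which covers $\gamma=0$, and we recover \eqref{eq:CZ}. Section \ref{sec:holder} deals with negative H\"older spaces.

\section{Notation}\label{sec:not}

Balls $B(x,\lambda)$ are open, and $\fB$ is the family of all balls of radius $\lambda\in(0,1]$. We write $\cD(U)$ and $\cD'(U)$ for test functions and distributions on an open set $U$, and $\psi_x^\lambda:=\lambda^{-d}\psi(\lambda^{-1}(\cdot-x))$.

For real $r>0$, the norm $\|\psi\|_{C^r}$ is the maximum of the sup norms of the derivatives of order at most $\lceil r\rceil-1$ and of the $(r-\lceil r\rceil+1)$-H\"older constants of those of order $\lceil r\rceil-1$. For integer $r$ it is equivalent to the usual norm. Given $B=B(x,\lambda)$, a test function $\Psi=\psi_x^\lambda\in\cD(B)$ and $T\in\cD'(B)$, we set
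\[
[\Psi]_{B,r}:=\|\psi\|_{C^r},\qquad \|T\|_{B,r}:=\sup\{|T(\Psi)|:\ \Psi\in\cD(B),\ [\Psi]_{B,r}\le1\}.
\]
We have $\|T\|_{B,s}\lesssim\|T\|_{B,r}$ for $s\ge r$. If $B'\subseteq B$ have radii $\lambda'$ and $\lambda$, then by scaling
\begin{equation}\label{eq:restrict}
\|T\|_{B',r}\le(\lambda/\lambda')^{r+d}\,\|T\|_{B,r}.
\end{equation}

We fix a lattice $L\subset\R^d$ and $0\le\chi\in\cD(B(0,\frac14))$ with $\sum_{z\in L}\chi(\cdot-z)=1$. For $n\in\N_0$ we put $\eps_n:=2^{-n}$ and $L_n:=\eps_nL$, and for $z\in L_n$
\[
\chi_{n,z}:=\chi((\cdot-z)/\eps_n),\qquad B_{n,z}:=B(z,\eps_n).
\]

\section{Gauges, germs and coherence}\label{sec:germs}

\begin{definition}[Gauges and germs]
A \emph{gauge} is any function $\omega:\fB\to[0,\infty]$. We set $\fB_\omega:=\{B:\omega(B)<\infty\}$ and denote by $U$ the union of these balls. A \emph{germ} is a family $F=(F_B)_{B\in\fB_\omega}$ with $F_B\in\cD'(B)$. We define
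\[
\|F\|_{\omega,r}:=\inf\{C<\infty:\ \|F_B\|_{B,r}\le C\,\omega(B)\text{ for all }B\in\fB_\omega\}\in[0,\infty].
\]
A distribution $f\in\cD'(U)$ is identified with the germ $(f|_B)$. It is a \emph{reconstruction} of $F$ if $\|f-F\|_{\omega,r}<\infty$.
\end{definition}

The germs of \cite{CZ20} are the case $F_{B(x,\lambda)}=F_x$. No measurability is assumed here.

\begin{definition}[Coherence]
A \emph{relation} is a family $\Psi_B\in\cD(B)$, $B\in\fB_\omega$, with finitely many non-zero terms and with $\sum_B\Psi_B=0$. We denote by $\coh F_{\omega,r}\in[0,\infty]$ the best constant $C$ such that, for all relations,
\begin{equation}\label{eq:coh}
\Big|\sum_BF_B(\Psi_B)\Big|\le C\sum_B\omega(B)\,[\Psi_B]_{B,r}.
\end{equation}
If it is finite we say that $F$ is \emph{$\omega$-coherent}. These germs form a vector space $\cG_{\omega,r}$.
\end{definition}

\begin{example}[Two-term relations]
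Let $\omega=\lambda^\gamma$, where $\lambda$ is the radius. Place $\varphi_y^\eps$ on the ball $B(y,\eps)$ and $-\varphi_y^\eps$ on $B(z,|z-y|+\eps)$. Then \eqref{eq:coh} gives \eqref{eq:CZcoh} with $\alpha=\min\{-r-d,\gamma\}$.
\end{example}

\begin{definition}[Tempered gauges]
A gauge is \emph{tempered of order $a\ge0$}, with constant $K\ge1$, if $\omega(B')\le K(\lambda/\lambda')^a\,\omega(B)$ whenever $B'\subseteq B$ have radii $\lambda'$ and $\lambda$.
\end{definition}

\begin{example}
The gauge $\lambda^\gamma$ is tempered of order $\max\{-\gamma,0\}$, and $1+|\log\lambda|$ is tempered of any positive order. The gauge $\lambda^\gamma(\lambda+\operatorname{dist}(x,E))^\eta$ is tempered for every non-empty set $E$ and all $\gamma,\eta\in\R$. If a germ is only given at the points of $E$, as in Whitney's theorem, one sets $\omega(B(x,\lambda))=\infty$ for $x\notin E$; such a gauge is usually not tempered.
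\end{example}

\section{The Reconstruction Theorem}\label{sec:main}

\begin{theorem}[Reconstruction Theorem]\label{th:main}
Let $\omega$ be any gauge and let $r>0$.
\begin{enumerate}
\item A germ $F$ has a reconstruction if and only if it is $\omega$-coherent. More precisely,
\[
\min_{f\in\cD'(U)}\|f-F\|_{\omega,r}=\coh F_{\omega,r}.
\]
\item For every $s>r+d$ there is a linear map $\cR:\cG_{\omega,r}\to\cD'(U)$ such that
\begin{equation}\label{eq:main}
\|\cR F-F\|_{\omega,s}\le\fc\,\coh F_{\omega,r}\qquad\text{for all }F\in\cG_{\omega,r},
\end{equation}
where $\fc$ depends only on $d,r,s$.
\item If $\omega$ is tempered of order $a<r$ with constant $K$, there is a linear map satisfying \eqref{eq:main} with $s=r$, where $\fc/K$ depends only on $d,r,a$.
\end{enumerate}
\end{theorem}

One would like to have $s=r$ for all gauges. This is false, and the threshold in (2) cannot be lowered.

\begin{theorem}[Sharpness]\label{th:sharp}
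For every $r>0$ there is a gauge $\omega$ such that, for all $0<s<r+d$ and $\fc<\infty$, no linear map $\cR:\cG_{\omega,r}\to\cD'(U)$ satisfies \eqref{eq:main}.
\end{theorem}

\begin{remark}[Uniqueness]
Two reconstructions differ by a distribution $g$ with $\|g\|_{\omega,r}<\infty$. For $\omega=\lambda^\gamma$ with $\gamma>0$ this forces $g=0$ \cite[Lemma 4.2]{CZ20}, so $\cR$ is then the usual reconstruction.
\end{remark}

\begin{remark}[The map must depend on the gauge]
Let $F^n_x:=\eta(2^n(\cdot-x))$, where $\eta$ is a test function equal to $1$ near $0$. For $\omega=\lambda$ the only reconstruction is $f=1$. For $\omega=\lambda^{-1}$ we have $\coh{F^n}_{\omega,r}\le\|F^n\|_{\omega,r}\to0$, while $\|1-F^n\|_{\omega,s}$ does not tend to $0$. Hence no map satisfies \eqref{eq:main} for both gauges.
\end{remark}

\subsection*{Guide to the proof}

\begin{itemize}
\item Section \ref{sec:dual} proves part (1), and reduces (2) and (3) to the construction of a bounded projection from germs onto distributions.
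\item Sections \ref{sec:mom} and \ref{sec:trees} solve a discrete version of this problem, in which a distribution is replaced by an additive family of moments on a tree. This is the main step.
\item Section \ref{sec:temp} transfers the solution to $\R^d$ for tempered gauges, and Section \ref{sec:gen} treats the remaining ones.
\end{itemize}

\section{Necessity and sufficiency of coherence}\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{th:main} (1)]
For any relation and any $f$ we have $\sum F_B(\Psi_B)=\sum(F_B-f)(\Psi_B)$. Therefore $\coh F_{\omega,r}\le\|f-F\|_{\omega,r}$.

Conversely, let $C:=\coh F_{\omega,r}<\infty$. On the space $W:=\bigoplus_{B\in\fB_\omega}\cD(B)$ consider
\[
q(\Psi):=\sum\omega(B)[\Psi_B]_{B,r},\qquad S(\Psi):=\sum\Psi_B,\qquad F(\Psi):=\sum F_B(\Psi_B).
\]
The map $S$ is onto $\cD(U)$, by partitions of unity, and $|F|\le Cq$ on $\ker S$. By Hahn--Banach there is a linear form $G$ on $W$ with $|G|\le Cq$ and $G=F$ on $\ker S$. So $F-G=f\circ S$ for a linear form $f$ on $\cD(U)$. For $\Psi\in\cD(B)$ we get $|(F_B-f)(\Psi)|\le C\omega(B)[\Psi]_{B,r}$. Thus $f$ is a distribution on each $B\in\fB_\omega$, hence on $U$, and $\|f-F\|_{\omega,r}\le C$.
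\end{proof}

Let $\cZ_{\omega,r}:=\{F:\|F\|_{\omega,r}<\infty\}$.

\begin{lemma}[Reduction]\label{lem:red}
Let $s\ge r$. Suppose that $\cQ:\cZ_{\omega,r}\to\cD'(U)$ is linear and
\begin{equation}\label{eq:Q}
\|\cQ F\|_{\omega,s}\le C\|F\|_{\omega,r},\qquad \cQ f=f\quad\text{for }f\in\cZ_{\omega,r}\cap\cD'(U).
\end{equation}
Then there is a linear map $\cR$ satisfying \eqref{eq:main} with $\fc\lesssim1+C$.
\end{lemma}

\begin{proof}
By part (1), each $F\in\cG_{\omega,r}$ can be written as $f+Z$ with $f\in\cD'(U)$ and $Z\in\cZ_{\omega,r}$. Set $\cR F:=f+\cQ Z$. By the second property in \eqref{eq:Q} this does not depend on the decomposition, so $\cR$ is linear. Finally $\cR F-F=\cQ Z-Z$, and we may choose $\|Z\|_{\omega,r}=\coh F_{\omega,r}$.
\end{proof}

\section{Moments and projection constants}\label{sec:mom}

Fix $m\in\N_0$. Let $\cP$ be the space of polynomials on $\R^d$ of degree at most $m$, and put
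\[
\cM:=\{k\in\N_0^d:|k|\le m\},\qquad D:=\#\cM,\qquad\kappa:=2^m.
\]
We fix a total order $<$ on $\cM$ such that $|k|<|l|$ implies $k<l$. The \emph{moments} of $y\in\cP^*$ with centre $x$ and scale $\ell$ are
\[
y^k(x,\ell):=y\Big(\big(\tfrac{\cdot-x}{\ell}\big)^k\Big),\qquad |y|_{x,\ell}:=\max_{k\in\cM}|y^k(x,\ell)|.
\]
Homogeneity and the binomial formula give
\begin{gather}
y^k(x,\ell)=(\ell'/\ell)^{|k|}\,y^k(x,\ell'),\label{eq:dil}\\
|y^k(x,\ell)-y^k(x',\ell)|\le\big((1+\delta)^m-1\big)\,|y|_{x',\ell}\qquad\text{if }|x-x'|\le\delta\ell.\label{eq:transl}
\end{gather}
In particular
\begin{equation}\label{eq:kappa}
\kappa^{-1}|y|_{x',\ell}\le|y|_{x,\ell}\le\kappa\,|y|_{x',\ell}\qquad\text{if }|x-x'|\le\ell.
\end{equation}

The \emph{projection constant} $\pc(Y)$ of a finite-dimensional normed space $Y$ is the least $C$ with the following property: every linear map $T$ from a subspace of a finite-dimensional normed space into $Y$ has an extension to the whole space of norm at most $C\|T\|$. We write $\bigoplus_\infty$ for a direct sum with the maximum norm. The next facts are standard.

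\begin{lemma}\label{lem:pc}
\begin{enumerate}
\item $\pc(\bigoplus_\infty Y_i)\le\max_i\pc(Y_i)$ and $\pc(Y)\le\dim Y$.
\item If $S:Y\to Y'$ and $T:Y'\to Y$ satisfy $TS=\mathrm{id}$, then $\pc(Y)\le\|S\|\|T\|\,\pc(Y')$.
\item If $N\subseteq Y$ has codimension at most $D$, then $\pc(N)\le(1+D)\,\pc(Y)$ and $\pc(Y)\le2(1+D)\max\{\pc(N),D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) and claim (2) follow from the definition. For the second claim in (1), apply Hahn--Banach to the coordinates in an Auerbach basis. For (3), lifting an Auerbach basis of $Y/N$ gives a projection $P$ on $Y$ with kernel $N$ and $\|P\|\le D$. Then apply (2) to $I-P:Y\to N$ and to $(I-P,P):Y\to N\oplus_\infty PY$.
\end{proof}

\section{Additive families on trees}\label{sec:trees}

In a rooted tree we write $u\prec v$ if $u$ is a strict descendant of $v$, and $u\preceq v$ if equality is allowed. All constants in this section depend only on $d$ and $m$.

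\begin{definition}[Systems]
A \emph{system} $\cS$ is a finite rooted tree with the following data.
\begin{itemize}
\item Each internal node $v$ has a weight $h_v\in(0,\infty)$ and a ball $B_v=B(x_v,\ell_v)$, with $B_u\subseteq B_v$ if $u\prec v$. We write $|y|_v:=|y|_{x_v,\ell_v}$.
\item Each leaf $t$ has a subspace $E_t\subseteq\cP^*$ with an arbitrary norm $\|\cdot\|_t$.
\end{itemize}
For $y\in Y(\cS):=\bigoplus_tE_t$ we set $y_v:=\sum_{t\preceq v}y_t\in\cP^*$ and
\[
\|y\|:=\max\Big\{\max_{t\text{ leaf}}\|y_t\|_t,\ \max_{v\text{ internal}}\frac{|y_v|_v}{h_v}\Big\}.
\]
The value of $y$ at the root is denoted by $\bar y$. The subsystem formed by $v$ and its descendants is denoted by $\cS_v$.
\end{definition}

\begin{proposition}\label{pr:tree}
There is $C=C(d,m)$ such that $\pc(Y(\cS))\le C$ for every system $\cS$.
\end{proposition}

The idea is to cut the tree at the nodes where a given set of moments can be prescribed freely. The pieces are then simpler systems, and we show that they interact only weakly.

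List the subsets of $\cM$ as $A_0=\emptyset,A_1,\dots,A_J=\cM$, in such a way that $i>j$ exactly when the smallest element of $A_i\triangle A_j$ belongs to $A_i$. Define $M_0:=1$ and $M_{j+1}:=4\kappa M_j^2$.

\begin{definition}[Bases]
An internal node $v$ \emph{has a $(j,\theta)$-basis} in $\cS$ if there are a centre $x\in B_v$ and vectors $e_k\in Y(\cS_v)$, $k\in A_j$, such that
\[
\|e_k\|\le1,\qquad \bar e_k^{\,l}(x,\ell_v)=\theta h_v\,\delta_{kl}\quad(l\in A_j),\qquad |\bar e_k|_{x,\ell_v}\le M_j\,\theta h_v.
\]
\end{definition}

Multiplying by a constant, we then get a $(j,\theta')$-basis for every $0<\theta'\le\theta$. We prove the following statement by induction on $j$.

\medskip\noindent
$(\mathrm H_j)$ \emph{There are $\theta_j\in(0,1]$ and $C_j<\infty$ such that $\pc(Y(\cS))\le C_j$ whenever no node of $\cS$ has an $(i,\theta_j)$-basis with $i>j$.}
\medskip

The hypothesis of $(\mathrm H_J)$ is empty, so $(\mathrm H_J)$ is Proposition \ref{pr:tree}.

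\subsubsection*{Step 0. The case $j=0$}
Take $\theta_0=1$. Suppose that $\|y\|=1>\max_t\|y_t\|_t$. Then $|y_v|_v=h_v$ for some internal $v$, and the restriction of $y$ or $-y$ to $\cS_v$ is an $(i,1)$-basis with $A_i$ a singleton. This is excluded. So $Y(\cS)=\bigoplus_\infty E_t$, and we can take $C_0=D$.

\medskip
From now on $j\ge1$ and $(\mathrm H_{j-1})$ holds. We write $A:=A_j$, $M:=M_j$ and $\theta:=\theta_{j-1}$. The number $\theta_j\le\theta$ is chosen in Step 4. We fix a system $\cS$ satisfying the hypothesis of $(\mathrm H_j)$, and we may assume that its root $o$ is internal.

\subsubsection*{Step 1. Cutting into blocks}
Working upwards from the leaves, we attach to each internal node $v$ a system $\cS^v$, its \emph{block}, and we decide whether $v$ is \emph{principal}.
\begin{itemize}
\item The block $\cS^v$ is obtained from $\cS_v$ by turning each highest principal node $w\prec v$ into a leaf, whose descendants are deleted. This leaf carries
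\[
E_w:=\operatorname{span}\{\bar e^{\,w}_k:k\in A\},\qquad\Big\|\sum_kc_k\bar e^{\,w}_k\Big\|_w:=2\sum_k|c_k|.
\]
\item The node $v$ is principal if $v\neq o$ and $v$ has a $(j,\theta)$-basis in $\cS^v$. In that case we fix one, and call it $(e^v_k)_{k\in A}$, with centre $x^v$.
\end{itemize}
If $u$ is an internal node of $\cS^v$, then $(\cS^v)_u=\cS^u$. Let $\cW_v$ consist of $v$ and of all principal nodes $w\prec v$. Each internal node of $\cS_v$ is internal in exactly one of the blocks $\cS^w$, $w\in\cW_v$, and each leaf of $\cS_v$ lies in exactly one of them.

Consider a family $g=(g^w)_{w\in\cW_v}$ with $g^w\in Y(\cS^w)$, and let $\|g\|:=\max_w\|g^w\|$. We define $\zeta^w\in Y(\cS^w)$ from the top down. First $\zeta^v:=g^v$. If the principal node $w$ is a leaf of $\cS^{w'}$, we write
\begin{equation}\label{eq:zeta}
\zeta^{w'}_w=\sum_{k\in A}c^w_k\,\bar e^{\,w}_k\qquad\text{and set}\qquad\zeta^w:=g^w+\sum_{k\in A}c^w_k\,e^w_k.
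\end{equation}
Let $\Phi_vg\in Y(\cS_v)$ be the vector whose entry at a leaf $t$ of $\cS_v$ is $\zeta^w_t$, where $\cS^w$ is the block containing $t$. Since $\bar\zeta^w=\zeta^{w'}_w+\bar g^w$, induction from the leaves gives
\begin{equation}\label{eq:Phi}
(\Phi_vg)_u=\zeta^w_u+\sum_{w''\prec u,\ w''\text{ principal}}\bar g^{\,w''}\qquad\text{for $u$ internal in }\cS^w.
\end{equation}
By our choice of norm on $E_w$ we have $\|\zeta^w\|\le\|g^w\|+\frac12\|\zeta^{w'}\|$. Hence $\|\zeta^w\|\le2\|g\|$ for all $w$, and
\begin{equation}\label{eq:Phibound}
\|\Phi_vg\|\le2\|g\|+\rho_v(g),\qquad\rho_v(g):=\max_{u\preceq v\text{ internal}}\ \frac1{h_u}\sum_{w\prec u,\ w\text{ principal}}|\bar g^{\,w}|_u.
\end{equation}
If $g^v$ is the only non-zero entry of $g$, the same argument shows that $\Phi_vg$ has norm at most $\|g^v\|$ and value $\bar g^{\,v}$ at $v$. Consequently \emph{any basis at $v$ in $\cS^v$ yields a basis at $v$ in $\cS$ with the same parameters}.

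\subsubsection*{Step 2. The blocks are simpler}
Set $Z_o:=Y(\cS^o)$ and, for principal $w$,
\[
Z_w:=\{z\in Y(\cS^w):\ \bar z^{\,k}(x^w,\ell_w)=0\text{ for all }k\in A\}.
\]
Let $Z:=\bigoplus_\infty Z_w$, where $w$ ranges over $\cW_o$. We claim that $\pc(Z)\lesssim1+C_{j-1}$.

Let $u$ be a child of $w$ in $\cS^w$. Either $u$ is a leaf, or the subsystem below it is $\cS^u$. The internal nodes of $\cS^u$ are not principal, so they have no $(j,\theta)$-basis in $\cS^u$. They have no $(i,\theta)$-basis with $i>j$ either, by the end of Step 1 and because $\theta_j\le\theta$. Thus $(\mathrm H_{j-1})$ applies to $\cS^u$. It follows that the space $Y':=\bigoplus_\infty Y((\cS^w)_u)$, summed over the children $u$ of $w$, has $\pc(Y')\le\max\{C_{j-1},D\}$.

The subspace $\{z:\bar z=0\}$ has codimension at most $D$ both in $Y'$ and in $Z_w$, and the two norms agree on it. The claim follows from Lemma \ref{lem:pc}.

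\subsubsection*{Step 3. Improving the label}
An element of $Z_w$ can still be seen from an ancestor of $w$, through its remaining moments. We show that it then produces a label later than $A$, in a way that is controlled at all intermediate scales.

\begin{lemma}\label{lem:trade}
Let $w\prec v$ with $w$ principal, and put $x:=x^w$. Let $z\in Z_w$ satisfy $\|z\|\le1$ and $\tau:=|\bar z|_{x,\ell_v}>0$. Then there are $i>j$ and $g_k\in Y(\cS^w)$, $k\in A_i$, such that
\begin{gather*}
\|g_k\|\le2\kappa M/\theta,\qquad\bar g_k^{\,l}(x,\ell_v)=\tau\,\delta_{kl}\quad(l\in A_i),\\
|\bar g_k|_{x,\ell}\le2M^2\,|\bar z|_{x,\ell}\quad\text{for all }\ell\in[\ell_w,\ell_v].
\end{gather*}
\end{lemma}

\begin{proof}
Throughout, $\ell\in[\ell_w,\ell_v]$. Choose $k_*$ with $|\bar z^{\,k_*}(x,\ell_v)|=\tau$, and note that $k_*\notin A$. By \eqref{eq:dil} and \eqref{eq:kappa},
\[
\tau(\ell):=\tau\,(\ell_v/\ell)^{|k_*|}\le|\bar z|_{x,\ell},\qquad\tau(\ell_w)\le\kappa h_w.
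\]
For $k\in A$ with $k<k_*$, so that $|k|\le|k_*|$, define
\[
b_k:=\frac{\tau\,(\ell_v/\ell_w)^{|k|}}{\theta h_w}\,e^w_k.
\]
Then $\|b_k\|\le\kappa/\theta$, and $\bar b_k^{\,l}(x,\ell_v)=\tau\delta_{kl}$ for $l\in A$. Moreover, by \eqref{eq:dil},
\begin{equation}\label{eq:high}
|\bar b_k^{\,l}(x,\ell)|\le M\tau\,(\ell_v/\ell_w)^{|k|}(\ell_w/\ell)^{|l|}\le M\tau(\ell)\qquad\text{if }|l|\ge|k|.
\end{equation}
Using \eqref{eq:high} for $|l|\ge|k|$ and \eqref{eq:dil} for $|l|<|k|$, we see that
\begin{equation}\label{eq:interm}
|c|\le1\ \text{ and }\ |c\,\bar b_k|_{x,\ell_v}\le M\tau\quad\Longrightarrow\quad|c\,\bar b_k|_{x,\ell}\le M\tau(\ell)\ \text{ for all }\ell.
\end{equation}

Call $k$ \emph{good} if $|\bar b_k|_{x,\ell_v}\le M\tau$. We now choose an index $k'$ and a vector $b$.
\begin{itemize}
\item If all $k\in A$ with $k<k_*$ are good, let $k':=k_*$ and $b:=\pm z$.
\item Otherwise let $k_0$ be the smallest one that is not good, and let $k'$ be an index where $|\bar b_{k_0}|_{x,\ell_v}$ is attained. By \eqref{eq:high} we have $|k'|<|k_0|$, and therefore $k'\notin A$. Let $b:=c\,b_{k_0}$ with $c:=\tau/\bar b_{k_0}^{\,k'}(x,\ell_v)$. Note that $|c|<1$ and $|\bar b|_{x,\ell_v}=\tau$.
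\end{itemize}
In both cases $k'\notin A$, and all $k\in A$ with $k<k'$ are good. With the right sign in the first case, and by \eqref{eq:interm} in the second,
\[
\|b\|\le\kappa/\theta,\quad\ \bar b^{\,k'}(x,\ell_v)=\tau,\quad\ \bar b^{\,l}(x,\ell_v)=0\ \ (l\in A,\ l<k'),\quad\ |\bar b|_{x,\ell}\le M|\bar z|_{x,\ell}.
\]
The set $A_i:=\{k\in A:k<k'\}\cup\{k'\}$ has $i>j$. Put $g_{k'}:=b$ and, for $k\in A$ with $k<k'$,
\[
g_k:=b_k-\tau^{-1}\,\bar b_k^{\,k'}(x,\ell_v)\,b.
\]
The coefficient of $b$ is at most $M$ in absolute value, because $k$ is good. The three properties follow, using \eqref{eq:interm} with $c=1$ for the last one.
\end{proof}

\subsubsection*{Step 4. The blocks interact weakly}
Let $\eta:=\theta/(6\kappa D)$. We show that $\theta_j$ can be chosen, independently of $\cS$, so that
\begin{equation}\label{eq:small}
\rho_o(z)\le\eta\,\|z\|\qquad\text{for all }z\in Z.
\end{equation}
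Let $\|z\|=1$ and $\rho:=\rho_o(z)>0$, and let $v$ be a node where the maximum defining $\rho$ is attained. For principal $w\prec v$ put $\tau_w:=|\bar z^{\,w}|_{x^w,\ell_v}$. By \eqref{eq:kappa} we have $\sum_w\tau_w\ge\rho h_v/\kappa$. We apply Lemma \ref{lem:trade} to each $z^w$ with $\tau_w>0$ and get an index $i(w)>j$ and vectors $g^w_k$.

Fix $\delta\in(0,1]$ with $2M^2((1+\delta)^m-1)\le1/(2D)$, and cover $B_v$ by $O(\delta^{-d})$ balls of radius $\delta\ell_v$ centred in $B_v$. By the pigeonhole principle there are $i>j$, $x\in B_v$ and a set $\cV$ of these nodes $w$ such that
\[
i(w)=i\ \text{ and }\ |x^w-x|\le\delta\ell_v\ \text{ for }w\in\cV,\qquad\tau:=\sum_{w\in\cV}\tau_w\ge c\,\rho\,h_v,
\]
where $c>0$ is a constant. For $k\in A_i$ let $g_k$ be the family with entries $g_k^w$ for $w\in\cV$ and zero otherwise. Define $G_k:=\Phi_vg_k\in Y(\cS_v)$.

If $w\in\cV$ and $w\prec u\preceq v$, then $x^w\in B_u$ and $\ell_u\in[\ell_w,\ell_v]$. Lemma \ref{lem:trade} and \eqref{eq:kappa} give $|\bar g_k^{\,w}|_u\le2\kappa^2M^2|\bar z^{\,w}|_u$. Hence $\rho_v(g_k)\le2\kappa^2M^2\rho$, and by \eqref{eq:Phibound}
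\[
\|G_k\|\le N/2,\qquad\text{where }N:=8\kappa^2M^2(\theta^{-1}+\rho).
\]
By \eqref{eq:Phi} we have $\bar G_k=\sum_{w\in\cV}\bar g_k^{\,w}$, and $|\bar g_k^{\,w}|_{x^w,\ell_v}\le2M^2\tau_w$. Moving all centres to $x$ by \eqref{eq:transl} and \eqref{eq:kappa}, we obtain
\[
|\bar G_k^{\,l}(x,\ell_v)-\tau\delta_{kl}|\le\frac{\tau}{2D}\quad(k,l\in A_i),\qquad|\bar G_k|_{x,\ell_v}\le2\kappa M^2\tau.
\]
So the matrix $(\tau^{-1}\bar G_k^{\,l}(x,\ell_v))_{k,l\in A_i}$ is invertible, and the absolute row sums of its inverse are at most $2$. Applying this inverse to $(G_k)$ gives vectors $G_k'$ with
\[
\|G'_k\|\le N,\qquad(\bar G'_k)^l(x,\ell_v)=\tau\delta_{kl}\quad(l\in A_i),\qquad|\bar G'_k|_{x,\ell_v}\le4\kappa M^2\tau\le M_i\tau.
\]
Thus $(G_k'/N)$ is an $(i,\tau/(Nh_v))$-basis at $v$ in $\cS$. The hypothesis of $(\mathrm H_j)$ forces
\[
\theta_j>\frac{\tau}{Nh_v}\ge c'\,\frac{\rho}{\theta^{-1}+\rho},\qquad c':=\frac{c}{8\kappa^2M^2}.
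\]
The right-hand side increases with $\rho$. So the choice $\theta_j:=\min\{\theta,\ c'\eta/(\theta^{-1}+\eta)\}$ gives \eqref{eq:small}.

\subsubsection*{Step 5. Conclusion}
We show that $\Phi:=\Phi_o$ is an isomorphism from $Z$ onto $Y(\cS)$. By \eqref{eq:Phibound} and \eqref{eq:small} we have $\|\Phi z\|\le3\|z\|$.

For the lower bound put $N:=\|\Phi z\|+\rho_o(z)$, and let $\zeta^w$ and $c_k^w$ be as in \eqref{eq:zeta} with $g=z$. We have $\|\zeta^w_t\|_t\le N$ at the leaves $t$ of $\cS$. By \eqref{eq:Phi}, $|\zeta^w_u|_u\le Nh_u$ at the internal nodes $u$ of $\cS^w$. If $w$ is principal, then $z^w\in Z_w$ gives $(\bar\zeta^w)^k(x^w,\ell_w)=c^w_k\,\theta h_w$ for $k\in A$, and so $|c^w_k|\le\kappa N/\theta$. This bounds the remaining leaves of the blocks. Altogether $\|\zeta^w\|\le2\kappa DN/\theta$ for all $w\in\cW_o$, and by \eqref{eq:zeta} and \eqref{eq:small}
\[
\|z\|\le\frac{3\kappa DN}{\theta}=\frac{N}{2\eta}\le\frac{\|\Phi z\|}{2\eta}+\frac{\|z\|}2.
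\]
Hence $\|z\|\le\|\Phi z\|/\eta$.

Each principal node adds $\#A$ dimensions to the block in which it is a leaf, and removes $\#A$ dimensions from its own block. So $\dim Z=\dim Y(\cS)$ and $\Phi$ is onto. By Lemma \ref{lem:pc} and Step 2,
\[
\pc(Y(\cS))\le(3/\eta)\,\pc(Z)\lesssim1+C_{j-1}.
\]
This proves $(\mathrm H_j)$, and with it Proposition \ref{pr:tree}.\qed

\begin{corollary}[Infinite trees]\label{cor:tree}
Let $\cT$ be a disjoint union of rooted trees in which every node has a finite, non-zero number of children. Let the nodes carry nested balls $B_v$, as above, and weights $h_v\in[0,\infty)$. For $\xi=(\xi_v)\in(\cP^*)^{\cT}$ let $\|\xi\|_h$ be the best constant in $|\xi_v|_v\le Ch_v$. Call $\xi$ \emph{additive} if each $\xi_v$ is the sum of the $\xi_u$ over the children $u$ of $v$. Then there is a linear projection $\Pi$ from $\{\xi:\|\xi\|_h<\infty\}$ onto its additive elements, with $\|\Pi\xi\|_h\le C(d,m)\|\xi\|_h$.
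\end{corollary}

\begin{proof}
We may treat each tree separately. Truncate it at depth $n$, use the weights $h_v+1/n$, and give each leaf $t$ the space $\cP^*$ with the norm $|\cdot|_t/(h_t+1/n)$. For this system, $Y(\cS)$ is the subspace of additive elements in the space of all families on the truncated tree. By Proposition \ref{pr:tree} its identity map extends to a projection $\Pi_n$ of norm at most $C$. Thus $|(\Pi_n\xi)_v|_v\le C(h_v+1/n)\|\xi\|_h$. Define $(\Pi\xi)_v$ as the limit of $(\Pi_n\xi)_v$ along a fixed free ultrafilter on $\N$.
\end{proof}

\section{Proof of the Reconstruction Theorem for tempered gauges}\label{sec:temp}

By Lemma \ref{lem:red}, part (3) of Theorem \ref{th:main} is the case $s=r$ of the next result.

\begin{proposition}\label{pr:temp}
Let $\omega$ be tempered of order $a$ with constant $K$, and let $r>0$ and $s>a$. There is a linear map $\cQ$ satisfying \eqref{eq:Q}, where $C/K$ depends only on $d,r,s,a$.
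\end{proposition}

We use the previous section with $m:=\lceil s\rceil-1$.

\subsubsection*{Step 1. A tree of cutoffs}
The nodes of level $|v|=n$ are the words $v=(z_0,\dots,z_n)$, with $z_i\in L_i$, for which
\[
\varphi_v:=\chi_{0,z_0}\,\chi_{1,z_1}\cdots\chi_{n,z_n}
\]
is not identically zero. We say that $v$ \emph{ends at} $z_n$, and we set $B_v:=B_{n,z_n}$. The parent $v^-$ of $v$ is obtained by deleting the last letter. Clearly
\begin{equation}\label{eq:sum}
\varphi_v=\sum_{u:\ u^-=v}\varphi_u,\qquad\sum_{|v|=n,\ v\text{ ends at }z}\varphi_v=\chi_{n,z}.
\end{equation}
Consecutive letters satisfy $|z_{n+1}-z_n|\le(\eps_n+\eps_{n+1})/4$, so the balls are nested. Let $\cT$ be the set of nodes with $\omega(B_v)<\infty$. As $\omega$ is tempered, $\cT$ contains the children of its elements.

Many words end at the same point, but their total size is bounded. To see this, fix $n$ and $z\in L_n$ and put
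\[
\nu(g):=\sum_{|k|\le\lceil r\rceil}\frac{\eps_n^{|k|}}{k!}\,\sup_{B_{n,z}}|\partial^kg|.
\]
By Leibniz's rule $\nu(gg')\le\nu(g)\nu(g')$. For $i\le n$, only a bounded number of the functions $\chi_{i,z'}$ are non-zero on $B_{n,z}$, and each satisfies $\nu(\chi_{i,z'})\le\chi_{i,z'}(z)+C\eps_n/\eps_i$. Writing $\nu_v:=\nu(\varphi_v)$ for the words $v$ of level $n$ that end at $z$, we get
\begin{equation}\label{eq:nu}
\sum_{|v|=n,\ v\text{ ends at }z}\nu_v\ \le\ \prod_{i=0}^n\sum_{z'\in L_i}\nu(\chi_{i,z'})\ \le\ \prod_{i=0}^n\big(1+C'2^{i-n}\big)\lesssim1.
\end{equation}

\subsubsection*{Step 2. From germs to the tree}
For $v\in\cT$ and $F\in\cZ_{\omega,r}$ define
\[
h_v:=\nu_v\,\eps_{|v|}^d\,\omega(B_v),\qquad\xi_v(p):=F_{B_v}(p\,\varphi_v)\quad(p\in\cP).
\]
If $p=((\cdot-x_v)/\ell_v)^k$, then $[p\varphi_v]_{B_v,r}\lesssim\nu_v\eps_{|v|}^d$. Hence $\|\xi\|_h\lesssim\|F\|_{\omega,r}$. By Corollary \ref{cor:tree}, the family $y:=\Pi\xi$ is additive and linear in $F$, and
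\begin{equation}\label{eq:y}
|y_v(p)|\lesssim\|F\|_{\omega,r}\,h_v\,\sup_{B_v}|p|\qquad(p\in\cP).
\end{equation}

\subsubsection*{Step 3. From the tree to distributions}
Let $T_v\Psi\in\cP$ be the Taylor polynomial of $\Psi$ at the centre of $B_v$. We want to define
\begin{equation}\label{eq:defQ}
\cQ F(\Psi):=\lim_{n\to\infty}\ \sum_{v\in\cT,\ |v|=n}y_v(T_v\Psi),\qquad\Psi\in\cD(U).
\end{equation}
By linearity it is enough to consider $\Psi\in\cD(B)$, where $B\in\fB_\omega$ has radius $\lambda$, and to assume $[\Psi]_{B,s}\le1$.

Put $p_v:=T_v\Psi$ if $B_v\subseteq B$, in which case $v\in\cT$, and $p_v:=0$ otherwise. In both cases
\[
\sup_{B_v}|\Psi-p_v|\lesssim\lambda^{-d}(\eps_{|v|}/\lambda)^s.
\]
In the second case this follows by Taylor expansion at a point of $B_v\setminus B$, where all derivatives of $\Psi$ vanish. Therefore
\begin{equation}\label{eq:incr}
\sup_{B_v}|p_v-p_{v^-}|\lesssim\lambda^{-d}(\eps_{|v|}/\lambda)^s\qquad\text{if }B_v\subseteq B.
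\end{equation}
For $|v|=0$ we read $p_{v^-}=0$, and \eqref{eq:incr} holds because then $\lambda=1$.

For large $n$ we have $p_v=T_v\Psi$ at all nodes of level $n$. By additivity of $y$, the sum in \eqref{eq:defQ} then equals
\[
\sum_{i=0}^n\ \sum_{|v|=i,\ B_v\subseteq B}y_v(p_v-p_{v^-}).
\]
Only levels with $\eps_i\le\lambda$ contribute. At level $i$ there are $O((\lambda/\eps_i)^d)$ balls $B_{i,z}\subseteq B$, and each has $\omega(B_{i,z})\le K(\lambda/\eps_i)^a\omega(B)$. By \eqref{eq:nu}, \eqref{eq:y} and \eqref{eq:incr}, the inner sum is at most a constant times
\[
K\,(\eps_i/\lambda)^{s-a}\,\omega(B)\,\|F\|_{\omega,r}.
\]
Since $s>a$, the limit \eqref{eq:defQ} exists and $\|\cQ F\|_{B,s}\lesssim K\omega(B)\|F\|_{\omega,r}$. In particular $\cQ F\in\cD'(U)$.

\subsubsection*{Step 4. Distributions are reproduced}
Let $F=f\in\cZ_{\omega,r}\cap\cD'(U)$. By \eqref{eq:sum} the family $\xi$ is additive, so $y=\xi$. Take $\Psi\in\cD(B)$ as above, and let $T_z\Psi$ be its Taylor polynomial at $z$. For large $n$, by \eqref{eq:sum} again, the sum in \eqref{eq:defQ} differs from $f(\Psi)$ by
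\[
\sum_{z\in L_n}f\big(\chi_{n,z}\,(T_z\Psi-\Psi)\big).
\]
There are $O(\eps_n^{-d})$ non-zero terms, all with $B_{n,z}\subseteq B$. With constants that now depend on $f$, $B$ and $\Psi$, we have
\[
\|f\|_{B_{n,z},r}=O(\eps_n^{-a}),\qquad[\chi_{n,z}(T_z\Psi-\Psi)]_{B_{n,z},r}=O(\eps_n^{d+m+1}).
\]
The difference is $O(\eps_n^{m+1-a})$, which tends to zero because $m+1\ge s>a$. So $\cQ f=f$.\qed

\section{Proof of the Reconstruction Theorem for arbitrary gauges}\label{sec:gen}

Let $\omega$ be any gauge and let $s>r+d$. For a ball $B'$ of radius $\lambda'$ set
\[
\tilde\omega(B'):=\inf\big\{(\lambda/\lambda')^{r+d}\,\omega(B):\ B'\subseteq B=B(x,\lambda)\in\fB\big\}.
\]
Then $\tilde\omega\le\omega$, the two gauges have the same set $U$, and $\tilde\omega$ is tempered of order $r+d$ with constant $1$.

If $0<\tilde\omega(B')<\infty$, choose once and for all a ball $B$ that attains the infimum up to a factor $2$, and put $\tilde F_{B'}:=F_B|_{B'}$. If $\tilde\omega(B')=0$, put $\tilde F_{B'}:=0$. The map $F\mapsto\tilde F$ is linear, and by \eqref{eq:restrict}
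\[
\|\tilde F\|_{\tilde\omega,r}\le2\|F\|_{\omega,r}.
\]
A distribution $f\in\cZ_{\omega,r}$ vanishes on every ball with $\tilde\omega(B')=0$, again by \eqref{eq:restrict}. Hence $\tilde f=f$.

Let $\tilde\cQ$ be the map given by Proposition \ref{pr:temp} for $\tilde\omega$. Since $\tilde\omega\le\omega$, the map $\cQ F:=\tilde\cQ\tilde F$ satisfies \eqref{eq:Q} for $\omega$, with $C$ depending only on $d,r,s$. Lemma \ref{lem:red} now gives part (2), and the proof of Theorem \ref{th:main} is complete.\qed

\section{Necessity of the loss of derivatives}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take disjoint unit balls $B^n$, one for each large $n$. Inside $B^n$ choose at least $c\,\eps_n^{-d}$ balls $B_i=B(x_i,\eps_n)$ whose doubles are disjoint. Define
\[
\omega(B^n):=1,\qquad\omega(B_i):=n^{-1}\eps_n^{-r-d},
\]
and let $\omega=\infty$ on all other balls. Suppose that a linear map $\cR$ satisfies \eqref{eq:main}. We fix $n$ and write $\eps=\eps_n$. Implicit constants do not depend on $n$.

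Let $\mu\in\cD(B(0,1))$ annihilate the polynomials of degree less than $r$ and satisfy $\int\mu^2=1$. Put $f_i:=\eps^{-r}\mu^\eps_{x_i}$ and $\Psi_i:=\mu((\cdot-x_i)/\eps)$. By Taylor's formula and scaling,
\[
\|f_i\|_{B^n,r}\lesssim1,\qquad\|f_i\|_{B_i,r}\lesssim\eps^{-r-d},\qquad f_i(\Psi_i)=\eps^{-r},\qquad[\Psi_i]_{B_i,s}\lesssim\eps^d.
\]
Let $F^i$ be the germ equal to $f_i$ on $B_i$ and to zero on all other balls. It differs from the distribution $f_i$ only on $B^n$, so $\coh{F^i}_{\omega,r}\lesssim1$. Applying \eqref{eq:main} on $B_i$ gives $|\cR F^i(\Psi_i)-\eps^{-r}|\lesssim\fc\,n^{-1}\eps^{-r}$. Hence for large $n$
\begin{equation}\label{eq:diag}
\cR F^i(\Psi_i)\ge\tfrac12\,\eps^{-r}\qquad\text{for all }i.
\end{equation}

Given signs $\sigma_i=\pm1$, let $F:=\sum\sigma_iF^i$ and $\Psi:=\sum\sigma_i\Psi_i$. Then $\coh F_{\omega,r}\le\|F\|_{\omega,r}\lesssim n$ and $[\Psi]_{B^n,s}\lesssim\eps^{-s}$. Since $F_{B^n}=0$, the bound \eqref{eq:main} on $B^n$ gives $|\cR F(\Psi)|\lesssim\fc\,n\,\eps^{-s}$. Averaging over the signs and using linearity and \eqref{eq:diag}, we find
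\[
\eps^{-r-d}\lesssim\sum_i\cR F^i(\Psi_i)\lesssim\fc\,n\,\eps^{-s}.
\]
For $s<r+d$ this fails when $n$ is large.
\end{proof}

\section{Gauges that depend only on the scale}\label{sec:scale}

In this section $\omega(B(x,\lambda))=\omega(\lambda)\in(0,\infty)$ is tempered of order $a<r$, and we write $\omega_n:=\omega(\eps_n)$. We consider germs $(F_x)_{x\in\R^d}$ with $F_x\in\cD'(\R^d)$. Their \emph{Riemann sums}, similar to those used in \cite{ST}, are
\[
G_n:=\sum_{z\in L_n}\chi_{n,z}\,F_z.
\]
It turns out that only relations involving two scales have to be checked.

\begin{theorem}[Two-scale criterion]\label{th:two}
The germ $F$ is $\omega$-coherent if and only if there is $C<\infty$ such that
\begin{equation}\label{eq:two}
\|G_n-F_x\|_{B(x,\lambda),r}\le C\,(\omega_n+\omega(\lambda))\qquad\text{for all }x\in\R^d\text{ and }\eps_n\le\lambda\le1.
\end{equation}
The best $C$ is comparable to $\coh F_{\omega,r}$, with constants depending only on $d,r,a,K$.
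\end{theorem}

Taking $\omega=1$ closes the gap at $\gamma=0$: \emph{the logarithm in \eqref{eq:CZ} can be removed, uniformly in $x$, exactly when the sums $\sum_{z\in L_n}(F_z-F_x)(\chi_{n,z}\psi_x^\lambda)$ with $\eps_n\le\lambda$ are uniformly bounded}. By Theorem \ref{th:main} (3), one linear map does so for all such germs.

\begin{proof}
Write $\|T\|_n:=\sup_x\|T\|_{B(x,\eps_n),r}$. Let $\eps_n\le\lambda$ and $[\Psi]_{B(x,\lambda),r}\le1$. There are $O((\lambda/\eps_n)^d)$ non-zero functions $\chi_{n,z}\Psi$, and each has $[\chi_{n,z}\Psi]_{B_{n,z},r}\lesssim(\eps_n/\lambda)^d$. So for any distributions $T_z$ and $T$,
\begin{equation}\label{eq:pu}
\Big\|\sum_z\chi_{n,z}T_z\Big\|_{B(x,\lambda),r}\lesssim\sup_{|z-x|\le2\lambda}\|T_z\|_{B_{n,z},r},\qquad\|T\|_{B(x,\lambda),r}\lesssim\|T\|_n.
\end{equation}
If $f$ is a reconstruction, then $G_n-F_x=\sum_z\chi_{n,z}(F_z-f)+(f-F_x)$, and \eqref{eq:two} follows.

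Conversely, assume \eqref{eq:two} with $C=1$. Then $\|G_l-G_n\|_n\lesssim\omega_l+\omega_n$ for $l\ge n$. It is enough to find $f$ with $\|f-G_n\|_n\lesssim\omega_n$ for all $n$. Indeed, if $\eps_n\le\lambda<2\eps_n$ then $\omega_n\lesssim\omega(\lambda)$, and we conclude by \eqref{eq:two} and \eqref{eq:pu}.

The sequence $\omega_n^*:=\inf_{l\ge n}\omega_l$ is non-decreasing. Split $\N_0$ into the maximal intervals $I_0,I_1,\dots$ on which $\lfloor\log_2\omega_n^*\rfloor$ is constant; there is only one if $\omega^*\equiv0$. Put $w_j:=\sup_{I_j}\omega^*$, so that $w_j\le2\omega_n$ for $n\in I_j$.
\begin{itemize}
\item If $I_j$ is finite, let $n_j:=\max I_j$ and $H_j:=G_{n_j}$. Here $\omega_{n_j}=w_j$.
\item If $I_j$ is infinite, choose a sequence $l\to\infty$ along which $\omega_l\to w_j$. Along it $\|G_l-G_0\|_0$ is bounded, and we let $H_j$ be a weak limit point of $G_l$.
\end{itemize}
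In both cases $\|H_j-G_n\|_n\lesssim w_j+\omega_n$ for all $n\le\sup I_j$. Since $w_{j+1}\le2\omega_{n_j+1}\lesssim\omega_{n_j}$, the differences $\Delta_j:=H_{j+1}-H_j$ satisfy $\|\Delta_j\|_{n_j}\lesssim w_j$.

Take an even $\eta\in\cD(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil r\rceil-1$, as in \cite[Lemma 8.1]{CZ20}. Let $S_j$ be convolution with $\eta_0^{\eps_{n_j}}$, and set
\[
f:=H_0+\sum_j(\Delta_j-S_j\Delta_j).
\]
For $n\in I_i$ we can write
\[
f-H_i=-\sum_{j<i}S_j\Delta_j+\sum_{j\ge i}(\Delta_j-S_j\Delta_j).
\]
The first sum is a function bounded by a constant times $\sum_{j<i}w_j\lesssim w_i\lesssim\omega_n$. For $j\ge i$ and $[\Psi]_{B(x,\eps_n),r}\le1$, Taylor's formula gives
\[
[\chi_{n_j,z}(\Psi-S_j\Psi)]_{B_{n_j,z},r}\lesssim(\eps_{n_j}/\eps_n)^{d+r},
\]
and $O((\eps_n/\eps_{n_j})^d)$ of these functions are non-zero. Therefore
\[
\|\Delta_j-S_j\Delta_j\|_n\lesssim(\eps_{n_j}/\eps_n)^r\,\omega_{n_j}\lesssim(\eps_{n_j}/\eps_n)^{r-a}\,\omega_n.
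\]
This is summable over $j\ge i$. So $f$ is well defined, and $\|f-G_n\|_n\lesssim\omega_n$.
\end{proof}

\begin{corollary}\label{cor:CZ}
Let $\sigma_n:=\sup\{\|F_z-F_y\|_{B(y,\eps_n),r}:\ |z-y|\le4\eps_n\}$. If
\begin{equation}\label{eq:hardy}
\sum_{k=n}^l\sigma_k\lesssim\omega_n+\omega_l\qquad\text{for all }n\le l,
\end{equation}
then $F$ is $\omega$-coherent.
\end{corollary}

\begin{proof}
Let $\eps_n\le\lambda<2\eps_n$ and $B=B(x,\lambda)$. By \eqref{eq:pu} we have $\|G_n-F_x\|_{B,r}\lesssim\sigma_n$. For $k>n$ write
\[
G_k-G_{k-1}=\sum_{y\in L_k}\chi_{k,y}\sum_{z\in L_{k-1},\ |z-y|\le2\eps_k}\chi_{k-1,z}\,(F_y-F_z).
\]
Then \eqref{eq:pu} gives $\|G_k-G_{k-1}\|_{B,r}\lesssim\sigma_k$. Summing over $k$, we obtain \eqref{eq:two}.
\end{proof}

\begin{remark}[Coherent germs]
Let $F$ be $(\alpha,\gamma)$-coherent and let $r>-\alpha$ be an integer. By \cite[Proposition 13.1]{CZ20}, the bound \eqref{eq:CZcoh} holds locally uniformly for all $\varphi$ supported in the unit ball with $\|\varphi\|_{C^r}\le1$. After multiplying $F$ by a cutoff we thus have $\sigma_n\lesssim\eps_n^\gamma$. Then \eqref{eq:hardy} holds with $\omega=\lambda^\gamma$ if $\gamma\ne0$, and with $\omega=1+|\log\lambda|$ if $\gamma=0$. These gauges are tempered of order less than $r$. Multiplying each reconstruction by a slightly larger cutoff and summing over a partition of unity, we recover \eqref{eq:CZ} in the range $r>-\alpha$ of \cite{ZK}.
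\end{remark}

\section{Negative H\"older spaces}\label{sec:holder}

Let $\alpha<0$ and let $r$ be the smallest integer larger than $-\alpha$. We denote by $\cC^\alpha(\R^d)$ the space of distributions with
\[
\|f\|_\alpha:=\sup_{B(x,\lambda)\in\fB}\lambda^{-\alpha}\|f\|_{B(x,\lambda),r}<\infty,
\]
that is, the Besov space $B^\alpha_{\infty,\infty}$. For an open set $\Omega$, let $\cC^\alpha(\Omega)$ be the space of restrictions to $\Omega$, with the norm $\|g\|_{\alpha,\Omega}:=\inf\{\|f\|_\alpha:f|_\Omega=g\}$.

Rychkov constructed linear extension operators for Besov spaces on Lipschitz domains \cite{Ry99} and on certain irregular open sets \cite{Ry00}. For $\cC^\alpha$ no assumption on $\Omega$ is needed.

\begin{theorem}[Linear extension]
For every open set $\Omega\subseteq\R^d$ and every $\alpha<0$ there is a linear map $\mathcal E:\cC^\alpha(\Omega)\to\cC^\alpha(\R^d)$ with $(\mathcal Eg)|_\Omega=g$. Its norm is bounded by a constant depending only on $d$ and $\alpha$.
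\end{theorem}

\begin{proof}
Given $g$, define for each ball $B$ of radius $\lambda$
\[
(\omega(B),F_B):=\begin{cases}(0,\ g|_B)&\text{if }B\subseteq\Omega,\\(\lambda^\alpha,\ 0)&\text{otherwise.}\end{cases}
\]
This gauge is tempered of order $-\alpha<r$ with constant $1$, and $U=\R^d$. Any extension $f$ of $g$ satisfies $\|f-F\|_{\omega,r}\le\|f\|_\alpha$, so $\coh F_{\omega,r}\le\|g\|_{\alpha,\Omega}$. Let $\mathcal Eg:=\cR F$, with $\cR$ from Theorem \ref{th:main} (3).

On a ball $B\subseteq\Omega$ the bound \eqref{eq:main} says that $\mathcal Eg=g$, and hence $\|\mathcal Eg\|_{B,r}\le\lambda^\alpha\|g\|_{\alpha,\Omega}$. On any other ball it says that $\|\mathcal Eg\|_{B,r}\le\fc\,\lambda^\alpha\|g\|_{\alpha,\Omega}$.
\end{proof}

\end{document}
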